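\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{U_q(C_n^{(1)})}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tla}{\tilde{\lambda}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A Short Proof of the Level One Vertex Construction for $U_q(C_n^{(1)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the vertex operators of Jing, Koyama and Misra
define a level one representation of $\U$ containing all level one dominant
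highest weights. The only operator product computed is that of a positive
current with a negative one.
\end{abstract}

\section{Introduction}

The homogeneous vertex representations of the simply laced affine Lie
algebras are due to Frenkel-Kac \cite{FK} and Segal \cite{S}. They were
extended to the other types in \cite{BT} and \cite{GNOS}. For quantum affine
algebras the simply laced case was treated by Frenkel-Jing \cite{FJ}, type
$B_n^{(1)}$ by Bernard \cite{Br}, and type $C_n^{(1)}$ by Jing-Koyama-Misra
\cite{JKM}. The symplectic construction has since been carried over to
two-parameter algebras \cite{HZ} and to toroidal algebras \cite{JXZ}.

In type $C$ the current of a short root is a sum of two vertex operators, so
the Drinfeld relations split into many cases. The proof in \cite{JKM}
expands products of two, three and four currents and reduces the Serre
relations to polynomial identities, and \cite{HZ} follows the same method.
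The highest weight vectors are checked in \cite{JKM} against a formula for
the affine Chevalley generator as an iterated $q$-commutator.

In this paper we prove the theorem of \cite{JKM} by computing only
$[X_i^+(z),X_j^-(w)]$. The rest comes from the grading. The lattice of the
Fock space is the weight lattice of $A_{2n-1}$, as the classical inclusion
$sp_{2n}\subset sl_{2n}$ suggests, and the proposed highest weight vectors
correspond to $0$ and to minuscule weights. They therefore have top degree,
and no formula for the affine generator is needed. Moreover each graded
piece is finite dimensional. The quadratic relations and the Serre relations
then both follow from one fact about lowest weight vectors of $U_q(sl_2)$.

The last step builds on known ideas. Integrability forces the
Drinfeld-Jimbo Serre relations \cite[Appendix B]{KMPY}. The passage from
zero modes to all modes is an argument of Levendorskii \cite{L}, reproduced
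by Gautam-Toledano Laredo \cite[Section 2]{GTL}. Cautis-Licata
\cite[Theorem 2.1]{CL} showed in the simply laced case that the Serre
relations for currents are redundant on integrable modules, keeping some
quadratic relations among their hypotheses. Damiani \cite[Sections 9--11]{Da}
showed that in rank greater than one all relations among currents of the
same sign follow from the Serre relations with constant indices and the
remaining relations. Thus Proposition \ref{P} below could also be obtained
by combining \cite{Da} with \cite{KMPY}. We use none of these results. We
prove the proposition directly, obtaining the quadratic relations from a
two-line commutator, independently of the Serre relations.

Section two fixes the notation. Section three describes the Fock space and
states the results, with some necessary corrections to the formulas printed
in \cite{JKM}. Section four contains the proofs.

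\section{Quantum affine algebras $U_q(C_n^{(1)})$}

Let $n\ge2$ and $P=\Z e_1\oplus\cdots\oplus\Z e_n$, with
$(e_i|e_j)=\frac12\delta_{ij}$. The simple roots $\al_i=e_i-e_{i+1}$ $(i<n)$
and $\al_n=2e_n$ span the root lattice $Q$. Put $\la_i=e_1+\cdots+e_i$,
$\la_0=0$, $d_i=(\al_i|\al_i)/2$ and $A_{ij}=(\al_i|\al_j)/d_i$. For
$1\le i,j\le n$ the only $A_{ij}$ smaller than $-1$ is $A_{n-1,n}=-2$.

We take scalars in $\mathbf C(q^{1/4})$, since $q^{1/4}$ occurs in the
vertex operators. Write
\[
q_i=q^{d_i},\quad [c]=\frac{q^c-q^{-c}}{q-q^{-1}},\quad
[m]_i=\frac{q_i^m-q_i^{-m}}{q_i-q_i^{-1}},\quad
\delta(z)=\sum_{k\in\Z}z^k,
\]
and let $\qbin mr_i$ be the binomial coefficient formed from the $[m]_i$.

In Drinfeld's realization \cite{Dr}, $\U$ has generators $x_{ik}^\pm$,
$a_{il}$ ($1\le i\le n$, $k,l\in\Z$, $l\ne0$) and commuting invertible
generators $K_i$, $q^d$, $\gamma^{1/2}$. Set
$X_i^\pm(z)=\sum_kx_{ik}^\pm z^{-k-1}$ and
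\begin{align*}
\psi_i(z)&=K_i\exp\Big((q-q^{-1})\sum_{k>0}a_{ik}z^{-k}\Big),\\
\varphi_i(z)&=K_i^{-1}\exp\Big(-(q-q^{-1})\sum_{k>0}a_{i,-k}z^{k}\Big).
\end{align*}
Throughout the paper $c$ stands for $(\al_i|\al_j)$. The relations are
\begin{gather}
\gamma^{1/2}\text{ is central},\qquad [K_i,a_{jl}]=0,\qquad
K_ix_{jk}^\pm K_i^{-1}=q^{\pm c}x_{jk}^\pm,\label{R1}\\
q^dx_{ik}^\pm q^{-d}=q^kx_{ik}^\pm,\qquad q^da_{il}q^{-d}=q^la_{il},
\label{R2}\\
[a_{ik},a_{jl}]=\delta_{k+l,0}\frac{[ck]}k\,
\frac{\gamma^k-\gamma^{-k}}{q-q^{-1}},\label{R3}\\
[a_{ik},x_{jl}^\pm]=\pm\frac{[ck]}k\gamma^{\mp|k|/2}x_{j,k+l}^\pm,
\label{R4}\\
[X_i^+(z),X_j^-(w)]=\delta_{ij}
\frac{\psi_i(\gamma^{1/2}w)\delta(\frac{\gamma w}z)
-\varphi_i(\gamma^{-1/2}w)\delta(\frac w{\gamma z})}{(q_i-q_i^{-1})zw},
\label{R5}\\
(z-q^{\pm c}w)X_i^\pm(z)X_j^\pm(w)+(w-q^{\pm c}z)X_j^\pm(w)X_i^\pm(z)=0,
\label{R6}
\end{gather}
and, for $i\ne j$ and $m=1-A_{ij}$, the Serre relations
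\begin{multline}\label{R7}
\mathrm{Sym}_{z_1,\dots,z_m}\sum_{r=0}^m(-1)^r\qbin mr_i
X_i^\pm(z_1)\cdots X_i^\pm(z_r)\\
\times X_j^\pm(w)X_i^\pm(z_{r+1})\cdots X_i^\pm(z_m)=0.
\end{multline}

Highest weights refer to the Chevalley generators $E_0,\dots,E_n$. From
Drinfeld's isomorphism \cite{Dr,Be} we need only that
\begin{equation}\label{Chev}
E_j=x_{j0}^+\ \ (j\ge1),\quad q^dE_0q^{-d}=qE_0,\quad
K_0=\gamma(K_1^2\cdots K_{n-1}^2K_n)^{-1}.
\end{equation}
A vector $u\ne0$ is a highest weight vector of weight $\Lambda_p$ if
$q^du=u$, $E_ju=0$ and $K_ju=q_j^{\delta_{jp}}u$ for $0\le j\le n$, where
$q_0=q$.

\section{The main results}

Let $\tilde P$ be the weight lattice of a root system $A_{n-1}$ orthogonal
to $P$. Its simple roots $\ta_i$ and fundamental weights $\tla_i$ satisfy
$(\ta_i|\ta_j)=(\al_i|\al_j)$ and $(\tla_i|\ta_j)=\frac12\delta_{ij}$ for
$1\le i,j<n$. Put $\ta_n=\tla_0=\tla_n=0$ and
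\[
\be_{i\ep}=\al_i+\ep\ta_i,
\]
where $\ep=\pm1$ if $i<n$, and $\ep=+1$ if $i=n$. The lattice used in
\cite{JKM} is
\[
L=\{\mu\in P\oplus\tilde P:\ (\be_{i\ep}|\mu)\in\Z\text{ for all }i,\ep\}.
\]

The Gram matrix of
$\be_{1+},\dots,\be_{n-1,+},\be_{n+},\be_{n-1,-},\dots,\be_{1-}$ is the
Cartan matrix of $A_{2n-1}$. So these vectors span a root lattice $M$ of
that type. A vector pairing integrally with them pairs integrally with
$2\al_j$, $2\ta_j$ and $\al_n$, and so lies in $P\oplus\tilde P$. Hence $L$
is the weight lattice of $M$. The cosets of $M$ in $L$ are represented by
$\omega_0=0$ and the fundamental weights $\omega_1,\dots,\omega_{2n-1}$.
Pairing with the $\be_{i\ep}$ shows that
\[
\omega_p=\la_p+\tla_p\qquad(0\le p\le n).
\]
For $\mu\in\omega_p+M$ put
$h(\mu)=\frac12(\mu|\mu)-\frac12(\omega_p|\omega_p)$. In the usual
coordinates $\mu-\omega_p=(m_1,\dots,m_{2n})\in\Z^{2n}$ with $\sum m_r=0$,
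and its product with $\omega_p$ is $m_1+\cdots+m_p$. Therefore
\begin{equation}\label{h}
h(\mu)=\sum_{r\le p}\frac{m_r(m_r+1)}2+\sum_{r>p}\frac{m_r(m_r-1)}2
\in\Z_{\ge0}.
\end{equation}

Let $a_i(k)$ $(i\le n)$ and $b_i(k)$ $(i<n)$, $k\ne0$, satisfy
\[
[a_i(k),a_j(l)]=[b_i(k),b_j(l)]=\delta_{k+l,0}\frac{[ck][k]}k,\qquad
[a_i(k),b_j(l)]=0.
\]
They act in the usual way on the polynomial algebra $\mathcal S$ in the
$a_i(-k)$, $b_i(-k)$ with $k>0$. The Fock space is
\[
\V=\bigoplus_{\mu\in L}\mathcal S\,e^\mu .
\]
Give $a_i(-k)$ and $b_i(-k)$ degree $-k$, give $e^\mu$ degree $-h(\mu)$, and
let $d$ be the degree operator. By (\ref{h}), and because the form is
positive definite,
\begin{equation}\label{grading}
\V=\bigoplus_{s\in\Z,\ s\le0}\V_s,\qquad\dim\V_s<\infty,\qquad
e^{\omega_p}\in\V_0.
\end{equation}

For $\mu=\la+\tla\in P\oplus\tilde P$ define operators, commuting with the
oscillators, by $e^\be e^\mu=e^{\be+\mu}$ and
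\[
a_i(0)e^\mu=(\al_i|\mu)e^\mu,\qquad b_i(0)e^\mu=(\ta_i|\mu)e^\mu,\qquad
\vep_ie^\mu=\vep(\al_i,\la)e^\mu.
\]
Here $\vep(\al_i,\cdot):P\to\{\pm1\}$ is any function such that
\begin{equation}\label{eps}
\vep(\al_i,\la+\al_j)=
\begin{cases}-\vep(\al_i,\la),&j=i\text{ or }j=i-1,\\
\phantom{-}\vep(\al_i,\la),&\text{otherwise.}\end{cases}
\end{equation}
Its values on representatives of $P/Q$ can be chosen freely. This is the
only property of the quasi-cocycle of \cite{JKM} that we need.

For $i\le n$ and $j<n$ the vertex operators are
\begin{align*}
Y_i^\pm(z)&=\exp\Big(\pm\sum_{k>0}\frac{a_i(-k)}{[k]}q^{\mp k/2}z^k\Big)
\exp\Big(\mp\sum_{k>0}\frac{a_i(k)}{[k]}q^{\mp k/2}z^{-k}\Big)\\
&\qquad\times(e^{\al_i}\vep_i)^{\pm1}z^{\pm a_i(0)},\\
U_j^\pm(z)&=\exp\Big(\pm\sum_{k>0}\frac{b_j(-k)}{[k]}z^k\Big)
\exp\Big(\mp\sum_{k>0}\frac{b_j(k)}{[k]}z^{-k}\Big)
e^{\pm\ta_j}z^{\pm b_j(0)},\\
Z_j^\pm(z)&=U_j^\pm(q^{\pm1/2}z)+(-1)^{2a_j(0)}U_j^\mp(q^{\mp1/2}z),
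\qquad Z_n^\pm(z)=1.
\end{align*}
Separately they act on the larger space built on $P\oplus\tilde P$. The
products $Y_i^\pm Z_i^\pm$ preserve $\V$.

\begin{theorem}[Jing-Koyama-Misra]\label{T}
The assignment
\begin{gather*}
\gamma^{1/2}\mapsto q^{1/2},\qquad K_i\mapsto q^{a_i(0)},\qquad
q^d\mapsto q^d,\qquad a_{ik}\mapsto a_i(k),\\
X_i^\pm(z)\mapsto Y_i^\pm(z)Z_i^\pm(z)
\end{gather*}
makes $\V$ a $\U$-module of level one. For each $p=0,\dots,n$ the vector
$e^{\la_p}e^{\tla_p}$ is a highest weight vector of weight $\Lambda_p$, and
so generates a submodule with that highest weight.
\end{theorem}

\begin{remark}\label{misprints}
We have corrected three points in the arXiv text of \cite{JKM}, where
$U_j^+,U_j^-$ are written $U_j,U_j^*$.
\begin{enumerate}
\item[(a)] The oscillator bracket is printed with $[c]$ for $[ck]$. Relation
(\ref{R3}) and the operator products of \cite{JKM} require $[ck]$.
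\item[(b)] The degree of $e^\mu$ is printed as $(\mu|\mu)$. Relation
(\ref{R2}) requires $-\frac12(\mu|\mu)$ plus a constant on each coset of
$M$. Our constants give $e^{\omega_p}$ degree zero.
\item[(c)] In the printed $Z_j^-$ the letters $U_j$ and $U_j^*$ are
interchanged, and the printed $Y_i^-$ is the negative of ours.
\end{enumerate}
The space $\V$ and the formulas for the positive currents are unchanged.
Remark \ref{unique} shows that the correction (c) is necessary and is the
only one possible.
\end{remark}

The relations (\ref{R6}) and (\ref{R7}) will come from the following
statement, which does not involve vertex operators.

\begin{proposition}\label{P}
Let $W=\bigoplus_{s\in\Z}W_s$ with every $W_s$ finite dimensional. Let $q^d$
act on $W_s$ as $q^s$, and let $\gamma^{1/2}$ be a nonzero scalar. If
operators $x_{ik}^\pm$, $a_{il}$ and commuting invertible operators $K_i$ of
degree zero satisfy {\rm(\ref{R1})--(\ref{R5})} on $W$, then they satisfy
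{\rm(\ref{R6})} and {\rm(\ref{R7})}.
\end{proposition}

\section{Proof of the main theorem}

As in \cite{JKM} we split the currents into summands,
$X_i^\pm(z)=\sum_\ep X_{i\ep}^\pm(z)$, where
\[
X_{i\ep}^\pm(z)=Y_i^\pm(z)\,U_i^{\pm\ep}(q^{\pm\ep/2}z)\,
(-1)^{(1-\ep)a_i(0)},\qquad U_n^\pm=1.
\]
The shifts and signs in $X_{i\ep}^\pm(z)$ combine into $\tau_{i\ep}^{\pm1}$,
where
\[
\tau_{i\ep}=e^{\be_{i\ep}}\vep_i(-1)^{(1-\ep)a_i(0)}.
\]

Let $\be=\pm\be_{i\ep}$. The operator $X_{i\ep}^\pm(z)$ takes
$\mathcal Se^\mu$ to $\mathcal Se^{\mu+\be}$. A term which lowers the degree
in $\mathcal S$ by $r$ carries the integral power $z^{r+(\be|\mu)}$. Since
$h(\mu+\be)-h(\mu)=(\be|\mu)+1$, the coefficient of $z^{-k-1}$ has degree
$k$. This gives (\ref{R2}). Relations (\ref{R1}) and (\ref{R3}) hold by
definition. Relation (\ref{R4}) follows from $[A,e^B]=[A,B]e^B$, valid when
$[A,B]$ is a scalar.

\medskip
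\noindent{\bf Proof of relation (\ref{R5}).}
We use the $q$-binomial series of \cite{JKM},
\[
G_r(z,w)=z^r\exp\Big(-\sum_{k>0}\frac{[rk]}{k[k]}\frac{w^k}{z^k}\Big).
\]
It is homogeneous of degree $r$, and $G_{-r}=G_r^{-1}$. From
$[2k]/[k]=q^k+q^{-k}$ and $(1+q^{-\ep k})[k/2]/[k]=q^{-\ep k/2}$ we get
\begin{gather*}
G_1(z,w)=z-w,\qquad G_2(z,w)=(z-qw)(z-q^{-1}w),\\
G_{1/2}(z,w)\,G_{1/2}(q^{\ep/2}z,q^{-\ep/2}w)=q^{\ep/4}z-q^{-\ep/4}w.
\end{gather*}

Fix $i,j$ and put $\tilde c=(\ta_i|\ta_j)$. Let $N_{\ep\eta}(z,w)$ be the
normal product of $X_{i\ep}^+(z)$ and $X_{j\eta}^-(w)$. By this we mean
their factors arranged in the order: creation operators, annihilation
operators, $\tau_{i\ep}\tau_{j\eta}^{-1}$, and then the powers of $z,w,q$
with zero modes as exponents. Its matrix entries are Laurent polynomials in
$z,w$, so it may be multiplied by any formal series. Define the sign
$\kappa$ by $\tau_{i\ep}\tau_{j\eta}=\kappa\,\tau_{j\eta}\tau_{i\ep}$. The
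rule $e^Ae^B=e^{[A,B]}e^Be^A$ gives
\begin{equation}\label{OPE}
\begin{aligned}
X_{i\ep}^+(z)X_{j\eta}^-(w)&=f_{\ep\eta}(z,w)\,N_{\ep\eta}(z,w),\\
X_{j\eta}^-(w)X_{i\ep}^+(z)&=\kappa f_{-\eta,-\ep}(w,z)\,N_{\ep\eta}(z,w),
\end{aligned}
\end{equation}
where
\[
f_{\ep\eta}(z,w)=G_{-c}(z,w)\,G_{-\ep\eta\tilde c}(q^{\ep/2}z,q^{-\eta/2}w).
\]
By (\ref{eps}), $e^{\al_i}\vep_i$ and $e^{\al_j}\vep_j$ anticommute if
$|i-j|=1$ and commute otherwise. Also $(-1)^{2a_i(0)}$ anticommutes with
$e^{\al_j}$ if $c=-\frac12$ and commutes with it otherwise. The complete
list of values is therefore as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|r}
&f_{\ep\eta}(z,w)&\kappa\\ \hline
|i-j|>1&1&1\\
\{i,j\}=\{n-1,n\}&z-w&-1\\
|i-j|=1,\ i,j<n,\ \eta=\ep&q^{\ep/4}z-q^{-\ep/4}w&-1\\
|i-j|=1,\ i,j<n,\ \eta=-\ep&q^{-\ep/4}&1\\
i=j<n,\ \eta=-\ep&q^{\ep/2}&1\\
i=j<n,\ \eta=\ep&q^{-\ep/2}(z-w)^{-1}(z-q^{-\ep}w)^{-1}&1\\
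i=j=n&(z-qw)^{-1}(z-q^{-1}w)^{-1}&1
\end{array}
\]
(Thus $\kappa=(-1)^{(\be_{i\ep}|\be_{j\eta})}$, the Frenkel-Kac sign for
$A_{2n-1}$.)

In every row $\kappa f_{-\eta,-\ep}(w,z)=f_{\ep\eta}(z,w)$ as rational
functions. The two lines of (\ref{OPE}) differ only in that this function is
expanded in $w/z$ in the first and in $z/w$ in the second. The first five
rows are polynomials and contribute nothing to the commutator. This proves
(\ref{R5}) for $i\ne j$.

Let $i=j$. By partial fractions, for $a\ne b$ the two expansions of
$(z-aw)^{-1}(z-bw)^{-1}$ differ by
\begin{equation}\label{delta}
\frac{\delta(aw/z)-\delta(bw/z)}{(a-b)zw}.
\end{equation}
In $N_{\ep\ep}$ the operators $\tau_{i\ep}^{\pm1}$ cancel, and the factor
involving the $a_i(k)$ is
\begin{align*}
H(z,w)&=\exp\Big(\sum_{k>0}\frac{a_i(-k)}{[k]}(q^{-k/2}z^k-q^{k/2}w^k)\Big)\\
&\quad\times\exp\Big(-\sum_{k>0}\frac{a_i(k)}{[k]}
(q^{-k/2}z^{-k}-q^{k/2}w^{-k})\Big)(z/w)^{a_i(0)}.
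\end{align*}
Substitution gives
\begin{equation}\label{psi}
H(qw,w)=\psi_i(q^{1/2}w),\qquad H(q^{-1}w,w)=\varphi_i(q^{-1/2}w).
\end{equation}
For $i=n$ we have $N_{++}=H$, and (\ref{R5}) follows from (\ref{delta}) and
(\ref{psi}).

For $i<n$, formula (\ref{delta}) gives
\begin{multline*}
(q^{1/2}-q^{-1/2})zw\,[X_i^+(z),X_i^-(w)]\\
=\Big(\delta\big(\tfrac wz\big)-\delta\big(\tfrac w{qz}\big)\Big)N_{++}
+\Big(\delta\big(\tfrac{qw}z\big)-\delta\big(\tfrac wz\big)\Big)N_{--}.
\end{multline*}
Let $B(x,y)$ be the normal product of $U_i^+(x)$ and $U_i^-(y)$, so that
$B(x,x)=1$. Then
\[
N_{++}=H(z,w)B(q^{1/2}z,q^{-1/2}w),\qquad
N_{--}=H(z,w)B(q^{1/2}w,q^{-1/2}z).
\]
These agree at $z=w$, so the terms with $\delta(w/z)$ cancel. In each of the
other two terms the delta function makes the arguments of $B$ equal. Now
(\ref{psi}) gives (\ref{R5}).

\medskip
\noindent{\bf Proof of relation (\ref{R6}).}
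By (\ref{grading}), $\V$ satisfies the hypotheses of Proposition \ref{P}. We
prove that proposition in this step and the next, working on any such $W$.

The substitution
\begin{gather*}
x_{ik}^\pm\to x_{i,-k}^\mp,\qquad a_{ik}\to-a_{i,-k},\\
K_i\to K_i^{-1},\qquad\gamma^{1/2}\to\gamma^{-1/2},\qquad W_s\to W_{-s}
\end{gather*}
sends $X_i^\pm(z)$ to $z^{-2}X_i^\mp(z^{-1})$ and exchanges $\psi_i(z)$ with
$\varphi_i(z^{-1})$. It preserves (\ref{R1})--(\ref{R5}) and exchanges the
two signs in (\ref{R6}) and (\ref{R7}). So it suffices to treat the sign
$+$, and we write $x_{jl}=x_{jl}^+$.

Fix $i$ and put $E=x_{i0}^+$, $F=x_{i0}^-$, $K=K_i$. By (\ref{R5}) the
derivation $D(T)=(q_i-q_i^{-1})[T,F]$ satisfies
\begin{equation}\label{D}
\begin{gathered}
D(x_{i0})=K-K^{-1},\qquad D(x_{i1})=(q-q^{-1})\gamma^{1/2}Ka_{i1},\\
D(x_{jl})=0\quad(j\ne i).
\end{gathered}
\end{equation}
In particular $E,F,K$ define an action of $U_{q_i}(sl_2)$ on each $W_s$.

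\begin{lemma}\label{L1}
Let $T$ be a homogeneous operator on $W$ with $[T,F]=0$ and
$KTK^{-1}=q_i^\nu T$, where $\nu\in\Z$. If $\nu>0$, then $T=0$. If $\nu\le0$
and $m=1-\nu$, then
\[
\sum_{r=0}^m(-1)^r\qbin mr_iE^rTE^{m-r}=0.
\]
\end{lemma}

\begin{proof}
Let $T$ have degree $l$. The finite dimensional space
$\mathrm{Hom}(W_s,W_{s+l})$ is a $U_{q_i}(sl_2)$-module under the usual
adjoint action
\[
\hat EA=EA-KAK^{-1}E,\qquad\hat FA=(FA-AF)K,\qquad\hat KA=KAK^{-1}.
\]
Suppose that $u=T|_{W_s}$ is nonzero. The vector $\hat E^ru$ has weight
$q_i^{\nu+2r}$. These weights are distinct, so there is a least $t\ge1$ with
$\hat E^tu=0$. Since $\hat Fu=0$,
\[
0=\hat F\hat E^tu=-\sum_{r=0}^{t-1}[\nu+2r]_i\,\hat E^{t-1}u
=-[t]_i[\nu+t-1]_i\,\hat E^{t-1}u.
\]
Hence $t=1-\nu$, which is impossible if $\nu>0$. If $\nu\le0$ we conclude
that $\hat E^mT=0$ on every $W_s$. Write $\mathsf L,\mathsf R$ for left and
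right multiplication by $E$. The $q$-binomial theorem gives
\[
\hat E^mT=\prod_{r=0}^{m-1}(\mathsf L-q_i^{1-m+2r}\mathsf R)\,T
=\sum_{r=0}^m(-1)^{m-r}\qbin mr_iE^rTE^{m-r}.\qedhere
\]
\end{proof}

The next lemma is Levendorskii's argument \cite{L}.

\begin{lemma}\label{L2}
Let $S(k_1,\dots,k_m;l)$ be operators indexed by integers and symmetric in
$k_1,\dots,k_m$. Suppose that for each $k\ne0$ there are scalars
$\xi_k\ne0$ and $\xi_k'$ such that
\begin{multline*}
[a_{ik},S(k_1,\dots,k_m;l)]=\xi_k\sum_{r=1}^mS(k_1,\dots,k_r+k,\dots,k_m;l)\\
+\xi_k'\,S(k_1,\dots,k_m;l+k).
\end{multline*}
If $S(0,\dots,0;l)=0$ for all $l$, then all the operators vanish.
\end{lemma}

\begin{proof}
Suppose that $t<m$ and $S(k_1,\dots,k_t,0,\dots,0;l)=0$ for all
$k_1,\dots,k_t,l$. Taking the commutator with $a_{ik}$ leaves
\[
(m-t)\,\xi_k\,S(k_1,\dots,k_t,k,0,\dots,0;l)=0.
\]
The lemma follows by induction on $t$.
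\end{proof}

In each use of Lemma \ref{L2} below, the commutator formula is (\ref{R4})
together with the Leibniz rule, and $\xi_k=[2d_ik]\gamma^{-|k|/2}/k\ne0$.

The coefficients of the left side of (\ref{R6}) are
\[
R_{ij}(k,l)=(x_{i,k+1}x_{jl}-q^cx_{jl}x_{i,k+1})
+(x_{j,l+1}x_{ik}-q^cx_{ik}x_{j,l+1}).
\]
As $R_{ij}(k,l)=R_{ji}(l,k)$, we may assume $i\ge j$. Then conjugation by
$K$ multiplies $R_{ij}(k,l)$ by $q_i^\nu$ with $\nu=2+A_{ij}>0$. From
(\ref{D}), (\ref{R1}) and (\ref{R4}) we get, also for $j=i$,
\begin{align*}
D(x_{i1})x_{jl}-q^cx_{jl}D(x_{i1})&=(q^c-q^{-c})Kx_{j,l+1},\\
x_{j,l+1}D(x_{i0})-q^cD(x_{i0})x_{j,l+1}&=(q^{-c}-q^c)Kx_{j,l+1}.
\end{align*}
The right sides add up to zero.

If $j\ne i$, the left sides add up to $D(R_{ij}(0,l))$. So $R_{ij}(0,l)=0$
by Lemma \ref{L1}, and Lemma \ref{L2} with $m=1$ gives $R_{ij}(k,l)=0$.

If $j=i$ and $l=0$, the left sides add up to $\frac12D(R_{ii}(0,0))$. So
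$R_{ii}(0,0)=0$ by Lemma \ref{L1}. Lemma \ref{L2}, with
$S(k_1,k_2;l)=R_{ii}(k_1,k_2)$ and $\xi_k'=0$, gives $R_{ii}(k_1,k_2)=0$.

\medskip
\noindent{\bf Proof of Serre relations (\ref{R7}).}
Let $S(k_1,\dots,k_m;l)$ be the coefficient of
$z_1^{-k_1-1}\cdots z_m^{-k_m-1}w^{-l-1}$ on the left side of (\ref{R7}). By
(\ref{D}), Lemma \ref{L1} applies to $T=x_{jl}$ with $\nu=A_{ij}$, and it
gives $S(0,\dots,0;l)=0$. By Lemma \ref{L2} all the coefficients vanish.
This proves Proposition \ref{P}, and so $\V$ is a $\U$-module of level one.

\medskip
\noindent{\bf Highest weight vectors.}
Let $u=e^{\la_p}e^{\tla_p}=e^{\omega_p}$ with $0\le p\le n$. By
(\ref{grading}), $u$ has degree zero and $\V$ has no vectors of positive
degree. Hence $q^du=u$, and $E_0u=0$ by (\ref{Chev}). Since
$(\be_{j\ep}|\omega_p)\ge0$, the series $X_j^+(z)u$ has no negative powers
of $z$, so $E_ju=0$ for $j\ge1$. Finally,
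\[
K_ju=q^{(\al_j|\la_p)}u=q_j^{\delta_{jp}}u\quad(j\ge1),\qquad
K_0u=q^{1-(2e_1|\la_p)}u=q^{\delta_{0p}}u.
\]
This completes the proof of Theorem \ref{T}. \qed

\begin{remark}\label{unique}
We justify Remark \ref{misprints}(c). With the printed operator
$Z_j^-(z)=U_j^+(q^{-1/2}z)+(-1)^{2a_j(0)}U_j^-(q^{1/2}z)$, the two summands
containing $U_j^+$ in $X_j^+(z)$ and $X_j^-(w)$ have contraction
$(q^{1/2}z-q^{-1/2}w)/(z-w)$. The coefficient of $e^{2\ta_j}$ in
$[X_j^+(z),X_j^-(w)]e^0$ is then $\pm(q^{1/2}-q^{-1/2})\delta(w/z)$, whereas
(\ref{R5}) requires it to be zero.

On the other hand, the negative currents are determined by the other
generators. If $F'$ is a second choice for $F=x_{i0}^-$, then $F-F'$ commutes
with $E$. Lemma \ref{L1}, applied to the triple $(F,E,K^{-1})$ with $\nu=2$,
gives $F'=F$. Relation (\ref{R4}) then determines every $x_{ik}^-$.
\end{remark}

\begin{thebibliography}{KMPY}

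\bibitem[Be]{Be} J. Beck, Braid group action and quantum affine algebras,
Comm. Math. Phys. 165 (1994), 555--568.

\bibitem[Br]{Br} D. Bernard, Vertex operator representations of the quantum
affine algebra $U_q(B_r^{(1)})$, Lett. Math. Phys. 17 (1989), 239--245.

\bibitem[BT]{BT} D. Bernard and J. Thierry-Mieg, Level one representations
of the simple affine Kac-Moody algebras in their homogeneous gradations,
Comm. Math. Phys. 111 (1987), 181--246.

\bibitem[CL]{CL} S. Cautis and A. Licata, Loop realizations of quantum
affine algebras, arXiv:1112.6188.

\bibitem[Da]{Da} I. Damiani, Drinfeld realization of affine quantum
algebras: the relations, arXiv:1406.6729.

\bibitem[Dr]{Dr} V. G. Drinfeld, A new realization of Yangians and quantized
affine algebras, Soviet Math. Dokl. 36 (1988), 212--216.

\bibitem[FJ]{FJ} I. B. Frenkel and N. Jing, Vertex representations of
quantum affine algebras, Proc. Nat. Acad. Sci. USA 85 (1988), 9373--9377.

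\bibitem[FK]{FK} I. B. Frenkel and V. G. Kac, Basic representations of
affine Lie algebras and dual resonance models, Invent. Math. 62 (1980),
23--66.

\bibitem[GTL]{GTL} S. Gautam and V. Toledano Laredo, Yangians, quantum loop
algebras and abelian difference equations, arXiv:1310.7318.

\bibitem[GNOS]{GNOS} P. Goddard, W. Nahm, D. Olive and A. Schwimmer, Vertex
operators for non-simply-laced algebras, Comm. Math. Phys. 107 (1986),
179--212.

\bibitem[HZ]{HZ} N. Hu and H. Zhang, Two-parameter quantum affine algebra of
type $C_n^{(1)}$, Drinfeld realization and vertex representation,
arXiv:1509.02271.

\bibitem[JKM]{JKM} N. Jing, Y. Koyama and K. C. Misra, Level one
representations of quantum affine algebras $U_q(C_n^{(1)})$,
arXiv:math/9802123.

\bibitem[JXZ]{JXZ} N. Jing, Z. Xu and H. Zhang, Vertex representations of
quantum $N$-toroidal algebras for type $C$, arXiv:2006.00597.

\bibitem[KMPY]{KMPY} M. Kashiwara, T. Miwa, J.-U. H. Petersen and
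C. M. Yung, Perfect crystals and $q$-deformed Fock spaces, Selecta Math.
(N.S.) 2 (1996), 415--499.

\bibitem[L]{L} S. Z. Levendorskii, On generators and defining relations of
Yangians, J. Geom. Phys. 12 (1993), 1--11.

\bibitem[S]{S} G. Segal, Unitary representations of some infinite
dimensional groups, Comm. Math. Phys. 80 (1981), 301--342.

\end{thebibliography}

\end{document}
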